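# Sublinear-Time Thermalization of Interacting Spins in System-Bath Interaction Models via Entropy Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gibbs state preparation by forward evolution of a local Hamiltonian that is weakly coupled to resettable bath qubits. Suppose the associated Kubo–Martin–Schwinger (KMS) Lindbladian satisfies a modified logarithmic Sobolev inequality with a size-independent constant. We prove that, for every $1\le m\le n$, a bath of $m$ qubits prepares the Gibbs state of $n$ sites to trace-norm error $\varepsilon$ in total evolution time $\widetilde O(n^{3/2}/(m\varepsilon))$. The hypothesis is known for all finite-range spin chains at every fixed positive temperature. For these chains, the best previous bound with $\Theta(n)$ bath qubits drops from $\widetilde O(n/\varepsilon)$ to $\widetilde O(\sqrt n/\varepsilon)$, a scaling previously obtained for free fermions. With one bath qubit it drops from $\widetilde O(n^6/\varepsilon)$ to $\widetilde O(n^{3/2}/\varepsilon)$. The parallel protocol drives the sites with independent Poisson clocks. Its analysis rests on a product rule for quantum entropy production.

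## 1. Introduction

The equilibrium of a Hamiltonian $H$ at inverse temperature $\beta$ is described by the Gibbs state $\rho_\beta=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$. It can be prepared by simulating a Lindbladian with KMS detailed balance [4], but the standard circuits need controlled forward and backward evolution. System-bath algorithms [7–9] ask for much less. They let $H$ run forward, couple it to ancilla qubits through pulses of strength $\alpha$, and reset the ancillas.

Such pulses do not preserve $\rho_\beta$. At order $\alpha^2$ they produce a KMS Lindbladian together with a noncommuting Lamb shift, and at order $\alpha^4$ they break detailed balance. Chen, Ding and Zhang [1] showed that random interaction times suppress the bias due to the Lamb shift. For $n$-site local Hamiltonians with a gapped sampler, they obtained total evolution time $\widetilde O(n^6/\varepsilon)$ with one bath qubit.

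Ding, Li and Zhang [2] reduced this to $\widetilde O(n/\varepsilon)$ for spin chains, using $\Theta(n)$ bath qubits. For free fermions, Ding, Lin and Wang [3] reached $\widetilde O(\sqrt n/\varepsilon)$ by decomposing the dynamics into independent modes. They left interactions and intermediate bath sizes open.

> Q1: *Can a system-bath algorithm thermalize an interacting system in time sublinear in its size?*
>
> Q2: *What running time is achievable with a given number of bath qubits?*

**Sublinear thermalization.** We answer Q1 affirmatively. When the pulses at each site follow independent Poisson clocks, the error after relaxation is $\widetilde O(\sqrt n\,\alpha^2)$, compared with the bound $O(n\alpha^2)$ of [2]. We may therefore take $\alpha^2\approx\varepsilon/\sqrt n$. At this coupling the Lamb shift and the fourth-order terms need not be small perturbations in norm, and we control them through relative entropy instead.

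**End-to-end complexity for every bath size.** Lowering the pulse rate trades bath qubits for time, and the same entropy estimates apply to a sequential schedule with one bath qubit. This gives time $\widetilde O(n^{3/2}/(m\varepsilon))$ for all $1\le m\le n$.

### 1.1 Related works

Table 1 compares the bounds at fixed temperature. Its first two rows are quoted from [2]. Bias estimates related to those of [1] appear in [12].

| Work | Systems | Bath qubits | Total evolution time |
|---|---|---|---|
| [7], analyzed in [10] | spin chains | 1 | $\widetilde O(n^{10}/\varepsilon^4)$ |
| [11] | spin chains | 1 | $\widetilde O(n^7/\varepsilon^2)$ |
| [1] | spin chains | 1 | $\widetilde O(n^6/\varepsilon)$ |
| [2] | spin chains | $\Theta(n)$ | $\widetilde O(n/\varepsilon)$ |
| [3] | free fermions | $\Theta(n)$ | $\widetilde O(\sqrt n/\varepsilon)$ |
| **This work** | spin chains | 1 | $\widetilde O(n^{3/2}/\varepsilon)$ |
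| **This work** | spin chains | $n$ | $\widetilde O(\sqrt n/\varepsilon)$ |

*Table 1. Guarantees for system-bath Gibbs state preparation.*

Our mixing input is a modified logarithmic Sobolev inequality (MLSI) for the ideal Lindbladian. Size-independent MLSIs were proved by Gao, Guo and Wang [5] and by Chen, Ding and Lu [6]. Outside the system-bath model, circuits compiled from a classical description of a chain achieve polylogarithmic depth; see [14]. We do not improve on those.

Several of our tools have precedents:

- Poisson-timed collisions are a standard model [15].
- Scandi and Alhambra [13] absorb the Lamb shift into a renormalized Hamiltonian. Our Lyapunov function uses the same idea.
- Positivity of entropy production is due to Spohn [16]. Our formula for it is in the spirit of the modular methods of recoverability theory [17].
- Lipschitz observables come from [18], and their use with depolarizing noise to control entropy from [19]. Regularization was used to compare entropy productions of classical chains in [20].
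- The passage from an MLSI to a transport inequality is the Herbst argument [21].

The new ingredients are the product rule of Lemma B.2 and its use to extract entropy decay from overlapping pulses, whose effective generator need not be a Lindbladian.

### 1.2 Organization of the paper

Section 2 defines the model, Section 3 states the results, Section 4 outlines the argument, and Section 5 lists open problems. All proofs are in the appendices.

## 2. Preliminary

### 2.1 Notations

The system consists of $n$ sites of fixed dimension $d_0$, in $\mathbb Z^d$ or on a $d$-dimensional torus. The Hamiltonian $H$ has bounded, finite-range interactions. Write
$$X(z)=e^{izH}Xe^{-izH},\qquad X^\sharp=X(-i\beta/2)=\rho_\beta^{-1/2}X\rho_\beta^{1/2},$$
$$\mathcal D_V(\rho)=V\rho V^\dagger-\tfrac12\{V^\dagger V,\rho\},\qquad D(\rho)=\operatorname{Tr}\rho(\log\rho-\log\rho_\beta).$$
Superoperators carry the induced trace norm. We write $X_\nu$ for the component of $X$ with $[H,X_\nu]=\nu X_\nu$.

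Constants $C,c>0$ depend only on $\beta,d,d_0$, the range and strength of $H$, and the fixed sampler data of Section 2.2. The coupling $\alpha$ is smaller than such a constant, and
$$\ell=\log^2(n/\alpha).$$
Both $A\lesssim B$ and $A=\widetilde O(B)$ mean $|A|\le C\ell^CB$. A quantity is *negligible*, written $\mathrm{negl}$, if its size is at most $C(n/\alpha)^Ce^{-c\ell}$. It is then $O((\alpha/n)^k)$ for every fixed $k$.

We use four notions of locality.

- An operator is *local* near one or two given sites if it is negligibly close in operator norm to an operator supported within distance $\widetilde O(1)$ of them.
- An observable is *extensive* if it is a sum over sites of Hermitian terms of norm $\widetilde O(1)$, each local near its site.
- An observable $O$ is *Lipschitz* if $\|O\|\lesssim n$ and, for every nonempty region $Y$, some $O_Y$ supported outside $Y$ satisfies $\|O-O_Y\|\lesssim|Y|$. Extensive observables are Lipschitz.
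- An operator $Z$ is a *local perturbation* if $\|\operatorname{Tr}_YZ\|_1$ is negligible for some region with $|Y|\lesssim1$.

By the Lieb–Robinson bound [22], if $A$ acts on one site and $\|A\|\le1$, then $A(s)$ is within $e^{-\ell}$ of an operator on a ball of radius $C(|s|+\ell)$. This remains true after adding arbitrary time-dependent on-site terms, including couplings to on-site ancillas, since their interaction picture changes neither supports nor norms.

Let $O$ be Lipschitz, $X$ local with $\|X\|\lesssim1$, and $Z$ a local perturbation. Splitting $O=O_Y+(O-O_Y)$ gives
$$\|[O,X]\|\lesssim1,\qquad \|[O,A(s)]\|\lesssim(1+|s|)^d,\qquad |\operatorname{Tr}ZO|\lesssim\|Z\|_1+\mathrm{negl}.\tag{1}$$

### 2.2 The KMS-detailed-balance Lindbladian

Let $\{A_a\}_{a\in\mathcal A}$ be Hermitian single-site operators of norm at most one, with between one and a fixed number per site. An adjoint-closed family reduces to this case by taking Hermitian and anti-Hermitian parts. Fix a width $\sigma>0$ and set
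$$f(t)=(2\pi\sigma^2)^{-1/4}e^{-t^2/4\sigma^2},\qquad V_{a,\omega}=\int f(t)e^{-i\omega t}A_a(t)\,dt,\qquad\omega_0=\frac{\beta}{8\sigma^2}.$$
Fix a weight $\gamma:\mathbb R\to[0,1]$, not almost everywhere zero, such that
$$e^{\beta(\omega+\omega_0)}\gamma(\omega)=\gamma(-\omega-2\omega_0).\tag{2}$$
Both the Gaussian and the Metropolis weights of [4] satisfy (2). Up to a constant normalization, the Chen–Kastoryano–Gilyén (CKG) sampler is
$$\mathcal L_{\rm KMS}=-i[G,\cdot\,]+\sum_a\int\gamma(\omega)\mathcal D_{V_{a,\omega}}\,d\omega ,\tag{3}$$
where the Hermitian operator $G$ of [4] ensures that $\mathcal L_{\rm KMS}(\rho_\beta)=0$.

### 2.3 Modified logarithmic Sobolev inequality

**Assumption 2.1.** For some $\lambda\in(0,1]$ and all full-rank states $\rho$,
$$\lambda D(\rho)\le-\operatorname{Tr}\big[\mathcal L_{\rm KMS}(\rho)(\log\rho-\log\rho_\beta)\big].$$

**Theorem 2.2** (Gao, Guo and Wang [5]). *For one-dimensional spin chains with bounded finite-range interactions, at every fixed positive temperature, the CKG sampler satisfies an MLSI with a constant independent of $n$. The interactions may be noncommuting and spatially nonuniform.*

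Their inequality also holds in the complete sense, which we do not need.

### 2.4 System-bath interaction model

Put $T=2\sigma\sqrt\ell$. A *pulse* $x=(a,u)$ has a label $a\in\mathcal A$ and a center $u\in\mathbb R$. It is performed in three steps.

1. Draw $\omega$ independently, with density proportional to $\gamma(\omega)\mathbf 1_{|\omega+\omega_0|\le\ell}$.
2. Prepare a bath qubit in $|0\rangle$, with Hamiltonian $-\omega|1\rangle\langle1|$.
3. During $|s-u|\le T$, add the coupling $\alpha f(s-u)A_a\otimes(|1\rangle\langle0|+|0\rangle\langle1|)$. Then reset the qubit.

The system Hamiltonian stays on throughout. In the interaction picture, up to an irrelevant bath phase, the coupling is $\alpha W_x(s)$ with
$$W_x(s)=\mathbf 1_{|s-u|\le T}\,f(s-u)\,A_a(s)\otimes\big(e^{-i\omega(s-u)}|1\rangle\langle0|+\text{h.c.}\big).$$
For a finite set $\xi$ of pulses, each with its own bath qubit, define
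$$U_\xi=\mathcal T e^{-i\alpha\int\sum_{x\in\xi}W_x(s)ds},\qquad \Phi_\xi(\rho)=\mathbb E_\omega\operatorname{Tr}_E\big[U_\xi(\rho\otimes|0\rangle\langle0|_E)U_\xi^\dagger\big].$$
Let $\Psi_\xi$ be the same channel without the time cutoff. We abbreviate $\Psi_{\{x\}}$ to $\Psi_x$ and $\Psi_{\{x,y\}}$ to $\Psi_{xy}$, and likewise for $\Phi$. For $|\xi|\le2$, the difference $\Phi_\xi-\Psi_\xi$ is negligible.

Both schedules below use $r_*=\ell^{-C_*}/C_*$, where $C_*$ is a sufficiently large constant.

**Setup 2.3 (asynchronous schedule).** Choose a rate $r\in[r_*/n,\,r_*]$. For each $a$, independently draw Poisson arrival times of rate $r$ in $[0,t]$. Center a pulse at each arrival time plus an independent delay $\zeta$ of density
$$p(\zeta)\propto e^{-|\zeta|/T}\,\mathbf 1_{|\zeta|\le T\ell}.$$
The run lasts $t+t_0$, where $t_0=2T\ell+2T$. The delays only make the pulse rate ramp up and down gradually.

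**Setup 2.4 (sequential schedule).** Separate consecutive time slots by independent gaps $g=2T+Tg_0$, where $g_0$ has density $s^3e^{-s}/6$ on $s\ge0$. At each slot, with probability $r_*$, center a pulse with a uniformly random label. Pulses never overlap, so one bath qubit suffices. This is a lazy variant of the random-time scheme of [1].

As in [1–3], the output is the state averaged over all classical randomness.

## 3. Main results

**Theorem 3.1 (End-to-end complexity).** *Under Assumption 2.1, let $1\le m\le n$ and $0<\varepsilon\le1/2$. With suitable parameters and at most $m$ bath qubits, one of the two schedules takes every initial state to within trace norm $\varepsilon$ of $\rho_\beta$. Its expected total Hamiltonian evolution time is*
$$T_{\rm total}\le\frac{n^{3/2}}{\lambda^{5/2}\,m\,\varepsilon}\operatorname{polylog}\frac{2n}{\lambda\varepsilon}.$$

The theorem follows from one convergence estimate for each schedule. Both are under Assumption 2.1 and hold for every initial state.

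**Proposition 3.2 (Asynchronous convergence).** *For $t\ge t_0$, the output of Setup 2.3 satisfies*
$$\|\rho_{\rm out}-\rho_\beta\|_1\lesssim\sqrt n\,\exp\Big(-\frac{r\alpha^2\lambda(t-t_0)}{48\ell}\Big)+\frac{\sqrt n\,\alpha^2}{\lambda^{3/2}}.$$

**Proposition 3.3 (Sequential convergence).** *Suppose $\alpha^2\le\lambda^{3/2}/(C\ell^C\sqrt n)$ for a sufficiently large $C$. There is $k_0\lesssim n/(\lambda\alpha^2)$ such that, after $k$ slots of Setup 2.4,*
$$\|\rho_{\rm out}-\rho_\beta\|_1\lesssim2^{-k/k_0}+\frac{\sqrt n\,\alpha^2}{\lambda^{3/2}}.$$

### 3.1 Applications to spin systems

Theorems 2.2 and 3.1 give the following.

**Corollary 3.4.** *For every spin chain with bounded finite-range interactions and every fixed $\beta>0$, the Gibbs state can be prepared to error $\varepsilon$ in total evolution time $\widetilde O(\sqrt n/\varepsilon)$ with $n$ bath qubits. With one bath qubit, expected time $\widetilde O(n^{3/2}/\varepsilon)$ suffices.*

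The parallel bath needs no long-range couplings. One may give each site one bath qubit and share these within blocks of $O(\log(n/\varepsilon))$ sites. Alternatively, $O(\log(n/\varepsilon))$ bath qubits per site make all couplings on-site.

Theorem 3.1 itself holds in every dimension, so any size-independent MLSI for a sampler of the form (3) gives the same bounds. For such inequalities for KMS samplers at high temperature in arbitrary dimension, see [6].

## 4. Informal proof and technical overview

**Heuristic idea.** Fourth-order processes bias each site by about $\alpha^2$. Independent biases of this size cost relative entropy $n\alpha^4$, hence trace distance $\sqrt n\alpha^2$. Randomness shared by all sites can cost more, as [3] proves for a shared bath frequency. We therefore replace the common random duration of [2] by independent clocks.

**Entropy balance.** Let $\mathcal J(X)=\frac{d}{ds}\log(\rho_\beta+sX)|_{s=0}$. Given a full-rank state $\rho$, put $\Theta=\log\rho-\log\rho_\beta$. For a Hermiticity-preserving map $\mathcal R$ with traceless outputs, define $\mathcal P(\mathcal R)$ by
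$$\operatorname{Tr}[\mathcal R(\rho)\Theta]=-\mathcal P(\mathcal R)+\operatorname{Tr}[\rho\,\mathcal J(\mathcal R\rho_\beta)].\tag{4}$$
The left side is the rate of change of $D$ along $\mathcal R$. We call $\mathcal P$ the entropy production. It is linear in $\mathcal R$, and nonnegative for every Lindbladian, whether or not that Lindbladian fixes $\rho_\beta$.

**Mixing and bias.** The proof for the asynchronous schedule has three steps.

- The averaged state obeys a master equation whose remainder is a sum of local perturbations of order $\alpha^6$. After a negligible amount of depolarizing noise, $\Theta$ is Lipschitz, so the remainder changes the entropy only at that order per site.
- Overlapping pulses contribute $\Psi_{xy}-\Psi_x\Psi_y$ to the generator. The second term has the wrong sign. The product rule bounds its entropy production by that of $\Psi_x$ and $\Psi_y$, so an inverse-polylogarithmic pulse rate absorbs it.
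- In the last term of (4), the Lamb shift gives a total time derivative to leading order. What remains is $\alpha^4$ times an extensive observable of essentially zero thermal mean. Its expectation is $\widetilde O(\sqrt{nD})$.

Up to logarithms and the factor $r\alpha^2$, this gives $\dot D\le-D+\alpha^2\sqrt{nD}+n\alpha^4$. Hence $D$ decays to order $n\alpha^4$.

## 5. Discussion and conclusion

The $\sqrt n/\varepsilon$ scaling of system-bath thermalization does not require free modes. It follows from locality and an MLSI, and it covers all finite-range chains.

Three questions remain. First, the dependence on precision is still $1/\varepsilon$. An $\Omega(\sqrt n/\varepsilon)$ bound is proved in [3] for their free-fermion protocol, but we prove no lower bound for ours. Second, an MLSI is a stronger hypothesis than the spectral gap assumed in [1], and we do not know whether a gap suffices for sublinear time. Third, we have not optimized the logarithmic factors or tracked the dependence on $\beta$.

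---

Appendix A derives the master equation, and Appendix B develops the entropy estimates. Appendices C and D prove the results of Section 3. Appendix E contains estimates on one or two pulses and is independent of the other appendices.

## Appendix A. Master equation for the asynchronous schedule

Write $\nabla_yF(\xi)=F(\xi\cup\{y\})-F(\xi)$. Choose $R=C\ell^{3/2}$ so that $\|[A_a(s),A_b(s')]\|$ is negligible whenever $\operatorname{dist}(a,b)>R$ and $|s|,|s'|\le T\ell+5T$. For $x=(a,u)$, let
$$N(x)=\{(b,u'):\operatorname{dist}(a,b)\le R,\ u'\ge u-2T\}.$$

**Lemma A.1.**

*(i) For every $\xi$, $\|\nabla_{y_1}\cdots\nabla_{y_k}\Phi_\xi\|\le(C\alpha^2)^k$.*

*(ii) Let $S$ consist of at most two pulses with centers in $[-T\ell-2T,T\ell]$. Let $\eta$ have centers at most $T\ell$ and avoid $N(x)$ for all $x\in S$. Then*
$$\|\Phi_{\eta\cup S}-\Phi_S\Phi_\eta\|\le\mathrm{negl}\cdot\#\{(b,u')\in\eta:u'\ge-T\ell-4T\}.$$

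*Proof.* (i) Give each $y_j$ its own coupling $\alpha_j$. Conjugation by Pauli $Z$ on its bath qubit shows that the channel is even in $\alpha_j$. Hence
$$\nabla_{y_j}\Phi=\int_0^\alpha(\alpha-\alpha_j)\,\partial^2_{\alpha_j}\Phi\,d\alpha_j.$$
Each derivative inserts a time-integrated commutator with $W_{y_j}$ between unitary evolutions, and costs a factor at most $2\|f\|_1$.

(ii) For time-dependent Hamiltonians $F_1,F_2$, differentiating the product of their propagators gives
$$\|U_{F_1+F_2}-U_{F_1}U_{F_2}\|\le\iint_{s\le s'}\|[F_1(s),F_2(s')]\|\,ds\,ds'.$$
Take $F_1=\alpha\sum_{x\in S}W_x$ and $F_2=\alpha\sum_{z\in\eta}W_z$. If $z$ lies within distance $R$ of $x$, it ends before $x$ begins and contributes zero. Every other pair contributes a negligible amount, and contributes only if the center of $z$ is at least $-T\ell-4T$. ∎

Let $w(u)=\Pr(\zeta\ge u)$. Let $\mu$ be the measure on pulses with density $rw(u)$ for each label. Define
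$$\mathcal K_x=\Psi_x-\mathrm{id}+\int_{N(x)}(\Psi_{xy}-\Psi_x\Psi_y)\,\mu(dy),\qquad\mathcal K=r\sum_a\int p(u)\,\mathcal K_{(a,u)}\,du.\tag{5}$$
Let $\xi_t$ be the set of pulses with arrival times in $[0,t]$, and put
$$\rho(t)=e^{-itH}\,\mathbb E\Phi_{\xi_t}(\rho_0)\,e^{itH}.$$
Here $\rho_0$ is the initial state in the interaction picture. The physical output differs from $\rho(t)$ by a fixed free evolution, which preserves the distance to $\rho_\beta$.

**Lemma A.2.** *For $t\ge t_0$,*
$$\dot\rho=-i[H,\rho]+\mathcal K\rho+r\sum_aZ_a(t),$$
*where each $Z_a(t)$ is a local perturbation with $\|Z_a(t)\|_1\lesssim\alpha^6$, uniformly in $t$.*

*Proof.* Conjugation by $e^{-itH}$ translates the pulses by $-t$. Let $\xi$ be the translate of $\xi_t$, and let $\tilde\rho_0=e^{-itH}\rho_0e^{itH}$. Conditioning on one new arrival gives
$$\dot\rho=-i[H,\rho]+r\sum_a\int p(u)\,\mathbb E[\nabla_{(a,u)}\Phi_\xi](\tilde\rho_0)\,du.$$
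The process $\xi$ is Poisson with intensity $r\Pr(u\le\zeta\le u+t)$ per label. This intensity is at most $r$, vanishes for $u>T\ell$, and equals $rw(u)$ for $u\ge-T\ell-2T$. The number of points in each neighborhood used below therefore has first and second moments $\widetilde O(1)$.

*Size of the remainder.* Fix $x=(a,u)$ with $|u|\le T\ell$, and put
$$\mathcal G(\eta)=\Phi_{\eta\cup\{x\}}-\Phi_x\Phi_\eta=\nabla_x\Phi_\eta-(\Phi_x-\mathrm{id})\Phi_\eta.$$
By Lemma A.1(i), first differences of $\mathcal G$ are $O(\alpha^4)$ and second differences are $O(\alpha^6)$. Split $\xi$ into its independent parts $\xi_{\rm in}=\xi\cap N(x)$ and $\xi_{\rm out}=\xi\setminus N(x)$. Telescoping gives
$$\mathcal G(\xi)=\mathcal G(\xi_{\rm out})+\sum_{y\in\xi_{\rm in}}\nabla_y\mathcal G(\xi_{\rm out})+O(\alpha^6|\xi_{\rm in}|^2).$$
The first term has negligible expectation by Lemma A.1(ii). Thus
$$\mathbb E\mathcal G(\xi)=\int_{N(x)}\mathbb E[\nabla_y\mathcal G(\xi_{\rm out})]\,\mu(dy)+\widetilde O(\alpha^6).$$

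For fixed $y\in N(x)$, replace $\xi_{\rm out}$ by $\eta=\xi_{\rm out}\setminus N(y)$, at expected cost $\widetilde O(\alpha^6)$. Lemma A.1(ii) then gives
$$\mathbb E\nabla_y\mathcal G(\eta)=(\Phi_{xy}-\Phi_x\Phi_y)\,\mathbb E\Phi_\eta+\mathrm{negl}.$$
The first factor is $\nabla_y\mathcal G(\varnothing)=O(\alpha^4)$, and $\|\mathbb E\Phi_\eta-\mathbb E\Phi_\xi\|\lesssim\alpha^2$. Removing the cutoffs from the one- and two-pulse channels, we obtain
$$\mathbb E\nabla_x\Phi_\xi=\mathcal K_x\,\mathbb E\Phi_\xi+\widetilde O(\alpha^6).$$

*Locality of the remainder.* The outputs of $\mathcal K_x$ on states are local perturbations by Lemma E.2(i). It remains to treat $\nabla_x\Phi_\xi$. For a system observable $O$, Duhamel's formula gives
$$\|U_{\xi\cup\{x\}}^\dagger OU_{\xi\cup\{x\}}-U_\xi^\dagger OU_\xi\|\le\alpha\int\|[W_x(s),U_\xi(\infty,s)^\dagger OU_\xi(\infty,s)]\|\,ds,$$
where $U_\xi(\infty,s)$ is the interaction-picture propagator from time $s$ onward. All pulses end by time $T\ell+T$. In the Schrödinger picture, the commutator therefore involves total evolution time $O(T\ell)$ under $\pm H$ and on-site terms. By the Lieb–Robinson bound it is negligible, uniformly in $\xi$, for every $O$ of norm one supported farther than $C\ell^{3/2}$ from $a$. Duality completes the proof. ∎

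## Appendix B. Entropy production

### B.1 An integral formula

Fix a full-rank state $\rho$ and put $q(V)=\mathcal P(\mathcal D_V)$. For Hermitian $B$,
$$\mathcal J(-i[B,\rho_\beta])=-i[B,\log\rho_\beta]=i\beta[B,H].\tag{6}$$
It follows that $\mathcal P(-i[B,\cdot\,])=0$. Since $\mathcal L_{\rm KMS}$ fixes $\rho_\beta$, Assumption 2.1 becomes
$$\sum_a\int\gamma(\omega)\,q(V_{a,\omega}(u))\,d\omega\ge\lambda D(\rho)\qquad(u\in\mathbb R).\tag{7}$$
The case $u\ne0$ is the assumption applied to $e^{-iuH}\rho e^{iuH}$. Also, a channel $\Psi$ with Kraus operators $K_j$ satisfies $\Psi-\mathrm{id}=\sum_j\mathcal D_{K_j}$, so $\mathcal P(\Psi-\mathrm{id})=\sum_jq(K_j)$.

Write $V^\rho_t=\rho^{-it}V\rho^{it}$, and define
$$F_t(V)=\big(V(\beta t)-V_t^\rho\big)\sqrt\rho,\qquad F^\sharp_t(V)=\sqrt\rho\,V^\sharp(\beta t)-V_t^\rho\sqrt\rho.$$

**Lemma B.1.** *For every operator $V$,*
$$q(V)=\frac\pi2\int_{\mathbb R}\left(\frac{\|F_t(V)\|_2^2}{\sinh^2\pi t}+\frac{\|F_t^\sharp(V)\|_2^2}{\cosh^2\pi t}\right)dt.$$
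*In particular, $\sqrt q$ is a seminorm.*

*Proof.* We use the Fourier integrals
$$\frac\pi2\int\frac{\cos tz-1}{\sinh^2\pi t}\,dt=1-\frac z2\coth\frac z2,\qquad\frac\pi2\int\frac{e^{itz}}{\cosh^2\pi t}\,dt=\frac{z}{2\sinh(z/2)}.\tag{8}$$
Let $\rho=\sum_ip_iP_i$ and $\rho_\beta=\sum_ks_kQ_k$ be spectral decompositions. Put
$$M=V^\dagger V,\qquad c_{ijkl}=p_i\operatorname{Tr}(P_iV^\dagger P_jQ_kVQ_l),\qquad z=z_{ijkl}=\log\frac{p_js_l}{p_is_k}.$$
Expanding the squares,
$$\|F_t\|_2^2=\operatorname{Tr}\rho M(\beta t)+\operatorname{Tr}\rho M-2\operatorname{Re}\sum c_{ijkl}e^{itz},$$
$$\|F^\sharp_t\|_2^2=\operatorname{Tr}\rho\,(V^\sharp V^{\sharp\dagger})(\beta t)+\operatorname{Tr}\rho M-2\operatorname{Re}\sum c_{ijkl}e^{z/2}e^{itz}.$$
Since $F_0=0$, we may subtract from each term of the first line its value at $t=0$. We then symmetrize in $t$ and apply (8).

The map $\mathcal J$ multiplies the block $Q_kXQ_l$ by $(\log s_k-\log s_l)/(s_k-s_l)$, read as $1/s_k$ when $k=l$. The four trace terms therefore contribute
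$$2\operatorname{Tr}\rho M+\operatorname{Tr}\big[\rho\,\mathcal J(V\rho_\beta V^\dagger-\tfrac12\{M,\rho_\beta\})\big].$$
For the two sums, use
$$1-\frac z2\coth\frac z2+\frac{ze^{z/2}}{2\sinh(z/2)}=1+\frac z2.$$
They contribute
$$-\operatorname{Re}\sum c_{ijkl}(2+z)=-2\operatorname{Tr}\rho M-\operatorname{Tr}[\mathcal D_V(\rho)\Theta].$$
By (4), the total is $q(V)$. ∎

### B.2 The product rule

Put $L(V)=\|[\log\rho,V]\|+\beta\|[H,V]\|$.

**Lemma B.2.** *For all operators $V,W$,*
$$\sqrt{q(VW)}\le\|W^\sharp\|\sqrt{q(V)}+\big(3\|V\|+L(V)\big)\sqrt{q(W)},\tag{9}$$
$$\sqrt{q(V)}\le3\|V\|+\|V^\sharp\|+L(V).\tag{10}$$

*Proof.* Let $\delta_t=V(\beta t)-V_t^\rho$. We have $\|\delta_t\|\le\min\{2\|V\|,|t|L(V)\}$ and $\coth\pi|t|\le1+1/(\pi|t|)$. Hence
$$\frac{\|\delta_t\|}{|\sinh\pi t|}\le\frac{2\|V\|+L(V)}{\cosh\pi t}.\tag{11}$$
Direct multiplication verifies the identities
$$F_t(VW)=F_t(V)\,W^\sharp(\beta t)+V(\beta t)\,F_t(W)-\delta_t\,F_t^\sharp(W),$$
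$$F^\sharp_t(VW)=F^\sharp_t(V)\,W^\sharp(\beta t)+V_t^\rho\,F^\sharp_t(W).$$
Apply Minkowski's inequality in Lemma B.1, using (11) on the term containing $\delta_t$. This proves (9).

For (10), combine (11) with $\|F_t(V)\|_2\le\|\delta_t\|$ and $\|F_t^\sharp(V)\|_2\le\|V\|+\|V^\sharp\|$. ∎

### B.3 Entropy production of pulses

Let $\mathcal N$ replace each site independently by the maximally mixed state with probability $e^{-\ell}$. It is used only in the analysis, and $\|\mathcal N-\mathrm{id}\|$ is negligible. Call a state *regular* if it is the image of a state under $\mathcal N$.

For a regular state $\rho$ and any region $Y$,
$$(e^{-\ell}/d_0)^{|Y|}\,I_Y\otimes\operatorname{Tr}_Y\rho\ \le\ \rho\ \le\ d_0^{|Y|}\,I_Y\otimes\operatorname{Tr}_Y\rho.$$
The lower bound keeps only the event that all of $Y$ is replaced. The upper bound holds for every state. By operator monotonicity of the logarithm, $\log\rho$ is Lipschitz, and hence so is $\Theta$. By (1), $L(V)\lesssim1$ for local $V$ of norm $\widetilde O(1)$. For arbitrary $V$ we have $L(V)\lesssim n\|V\|$.

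**Lemma B.3.** *Let $\rho$ be regular and put $e(x)=\mathcal P(\Psi_x-\mathrm{id})\ge0$. For pulses with centers of modulus at most $T\ell+2T$, we have $e(x)\lesssim1$ and*
$$\mathcal P(\Psi_x\Psi_y-\mathrm{id})\lesssim e(x)+e(y),\tag{12}$$
$$\sum_ae(a,u)\ge\frac{\alpha^2\lambda}{4\ell}D(\rho)-\widetilde O(n\alpha^6).\tag{13}$$

*Proof.* By Lemmas E.1 and E.2(i), the Kraus operators of a pulse satisfy $\|K_j\|\le1$, $L(K_j)\lesssim1$ and $\mathbb E_\omega\|K_j^\sharp\|^2\le C$. So (10) gives $e(x)\lesssim1$. The Kraus operators of $\Psi_x\Psi_y$ are products of such operators. Squaring (9) and averaging over the two independent frequencies gives (12).

Next, write $K_1=-i\alpha V_{a,\omega}(u)+\alpha^3K'$ as in Lemma E.2(i). By (10), $\mathbb E_\omega q(K')\lesssim1$. The triangle inequality for $\sqrt q$ gives
$$e(a,u)\ge\mathbb E_\omega q(K_1)\ge\tfrac12\alpha^2\,\mathbb E_\omega q(V_{a,\omega}(u))-\widetilde O(\alpha^6).$$
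On its window, the density of $\omega$ is at least $\gamma/(2\ell)$. The frequencies outside the window contribute negligibly to (7), because (10) and Lemma E.1 give $\gamma(\omega)q(V_{a,\omega}(u))\lesssim n^2e^{-c|\omega|}$. Summing over $a$ and using (7) proves (13). ∎

### B.4 A transport inequality

**Lemma B.4.** *For every Lipschitz observable $O$ and every state $\rho$,*
$$|\operatorname{Tr}(\rho-\rho_\beta)O|\lesssim\sqrt{nD(\rho)/\lambda}.\tag{14}$$
*Moreover, if $X$ is Hermitian and traceless and $\mathcal J(X)$ is Lipschitz, then $\|X\|_1\lesssim\sqrt{n/\lambda}$.*

*Proof.* For real $s$, let $\rho_s=\exp(\log\rho_\beta+sO-\psi(s))$, where $\psi(s)$ normalizes the trace. We bound $q(V)$ at the state $\rho_s$ for $V=V_{a,\omega}$. Set
$$b(t)=\sup\{\|[O,V(\beta t'-i\beta v)]\|:|t'|\le|t|,\ 0\le v\le\tfrac12\}.$$
Lemma E.1 and (1) give
$$\sqrt{\gamma(\omega)}\,b(t)\lesssim\min\{(1+|t|)^d,\ ne^{-c|\omega|}\}.$$
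Since $\log\rho_s-\log\rho_\beta=sO-\psi(s)$, Duhamel's formula gives $\|F_t(V)\|_2\le|st|\,b(t)$. Also,
$$\frac{d}{dv}\Big[\rho_s^{v}\,V(\beta t-i\beta v)\,\rho_s^{1/2-v}\Big]=s\,\rho_s^{v}\,[O,V(\beta t-i\beta v)]\,\rho_s^{1/2-v}.$$
Integrating over $v\in[0,1/2]$ and applying Hölder's inequality yields $\|F_t^\sharp(V)-F_t(V)\|_2\le|s|b(t)/2$.

Insert these bounds in Lemma B.1 and integrate over $\omega$. Use the first bound on $b$ for $|\omega|\le\ell$ and the second otherwise. Then (7) gives
$$D(\rho_s)\le\Gamma s^2\quad\text{for all }s,\qquad\text{where }\Gamma\lesssim n/\lambda.$$
Since $D(\rho_s)=s^2(\psi(s)/s)'$, integration gives $\psi(s)\le s\operatorname{Tr}\rho_\beta O+\Gamma s^2$. The Gibbs variational principle states that $s\operatorname{Tr}\rho O\le D(\rho)+\psi(s)$. Optimizing over $s$ proves (14).

For the last claim, take $O=\mathcal J(X)$. Then $\operatorname{Tr}\rho_\beta O=\operatorname{Tr}X=0$, so $\partial_s\rho_s|_{s=0}=X$. Pinsker's inequality gives $\|\rho_s-\rho_\beta\|_1\le|s|\sqrt{2\Gamma}$. Divide by $|s|$ and let $s\to0$. ∎

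## Appendix C. Proof of Proposition 3.2

Put $\kappa=r\alpha^2$. We work with the regular state $\hat\rho=\mathcal N\rho(t)$ and write $D=D(\hat\rho)$. This state satisfies the equation of Lemma A.2 up to a negligible term. Since $r\ge r_*/n$, negligible terms are absorbed in $\widetilde O(\kappa n\alpha^4)$.

**Step 1: overlapping pulses.** Let $\mathcal E=\sum_a\int p(u)e(a,u)\,du$. Since $\mathcal P(\Psi_{xy}-\mathrm{id})\ge0$, equations (5) and (12) give
$$\mathcal P(\mathcal K)\ge r\mathcal E-C\ell^Cr^2\sum_{\operatorname{dist}(a,b)\le R}\ \iint_{u'\ge u-2T}p(u)w(u')\big[e(a,u)+e(b,u')\big]\,du\,du'.$$
The terms with $e(a,u)$ sum to $\widetilde O(\mathcal E)$, because $u'$ ranges over an interval of length $O(T\ell)$. For the terms with $e(b,u')$, integrating over $u$ leaves the weight
$$\Pr(\zeta\ge u')\,\Pr(\zeta\le u'+2T)\le Ce^{-|u'|/T}.$$
This weight is at most $CT\,p(u')$ for $|u'|\le T\ell$. It is negligible on $[-T\ell-2T,-T\ell]$ and zero elsewhere. These terms therefore sum to $\widetilde O(\mathcal E)+\mathrm{negl}$. This comparison is the purpose of the random delays.

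None of these constants depends on $r\le1$. For $C_*$ large, we get $\mathcal P(\mathcal K)\ge r\mathcal E/2-\mathrm{negl}$. By (13),
$$\mathcal P(\mathcal K)\ge\frac{\kappa\lambda}{8\ell}D-\widetilde O(\kappa n\alpha^4).\tag{15}$$

**Step 2: the stationarity defect.** With $\mathcal L_x$ and $B_x$ from Lemma E.2, define the extensive Lamb shift $B=\sum_a\int p(u)B_{(a,u)}\,du$. That lemma and (6) give
$$\mathcal J(\mathcal K\rho_\beta)=i\beta\kappa[B,H]+\kappa\alpha^2O_1$$
with $O_1$ extensive. Since $\operatorname{Tr}\rho_\beta\mathcal J(X)=\operatorname{Tr}X$, we have $\operatorname{Tr}\rho_\beta O_1=0$.

Now $\dot D=\operatorname{Tr}[(\partial_t\hat\rho)\Theta]$. The Hamiltonian term contributes zero, and $|\operatorname{Tr}Z_a\Theta|\lesssim\alpha^6$ by (1). Equations (4), (14) and (15) yield
$$\dot D\le-\frac{\kappa\lambda}{8\ell}D+i\beta\kappa\operatorname{Tr}\hat\rho[B,H]+\kappa\,\widetilde O\big(\alpha^2\sqrt{nD/\lambda}+n\alpha^4\big).\tag{16}$$

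**Step 3: cancelling the Lamb shift.** Define
$$\mathcal F=D+\beta\kappa\operatorname{Tr}(\hat\rho-\rho_\beta)B.$$
Lemma A.2 and (1) give
$$\frac d{dt}\operatorname{Tr}\hat\rho B=-i\operatorname{Tr}\hat\rho[B,H]+\kappa\operatorname{Tr}\hat\rho O_2+\widetilde O(\kappa n\alpha^4),\qquad O_2=\mathcal K^\dagger(B)/\kappa.$$
The observable $O_2$ is extensive. Indeed, $\|\mathcal K_x\|\lesssim\alpha^2$, and up to negligible errors $\mathcal K_x^\dagger$ acts near $x$ and annihilates the distant terms of $B$.

Its thermal mean is $\widetilde O(n\alpha^2)$. To see this, note that the leading part is $\operatorname{Tr}(-i[B,\rho_\beta]B)=0$. Each remaining term $(\mathcal K_x-\alpha^2\mathcal L_x)\rho_\beta$ is a local perturbation of norm $\widetilde O(\alpha^4)$, to which (1) applies.

Apply (14) to $O_2$, use $\kappa\le\alpha^2$, and combine with (16). The commutator terms cancel, and Young's inequality gives
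$$\dot{\mathcal F}\le-\frac{\kappa\lambda}{16\ell}D+\widetilde O(\kappa n\alpha^4/\lambda^2).$$
By (14) again, $|\mathcal F-D|\le D/2+\widetilde O(n\alpha^4/\lambda)$. Hence
$$\dot{\mathcal F}\le-\frac{\kappa\lambda}{24\ell}\mathcal F+\widetilde O(\kappa n\alpha^4/\lambda^2).$$
Every state has $\mathcal F\lesssim n$. Grönwall's inequality from time $t_0$ gives
$$D\lesssim n\,e^{-\kappa\lambda(t-t_0)/(24\ell)}+n\alpha^4/\lambda^3.$$
Pinsker's inequality and $\|\hat\rho-\rho(t)\|_1=\mathrm{negl}$ finish the proof. ∎

## Appendix D. One bath qubit and end-to-end complexity

### D.1 Proof of Proposition 3.3

In this subsection let
$$\Psi=\frac1{|\mathcal A|}\sum_a\Psi_{(a,0)},\qquad\Delta=r_*(\Psi-\mathrm{id}),\qquad h=\frac{r_*\alpha^2}{|\mathcal A|},$$
$$B=\sum_aB_{(a,0)},\qquad Q=i\beta[B,H],\qquad \mathcal U(X)=\mathbb E\,X(-g).$$
Up to a final free evolution, the output is $\mathcal S^k(\rho_0)$ for a channel $\mathcal S$ that is negligibly close to $(\mathrm{id}+\Delta)\mathcal U$.

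**Step 1: correctors.** We adapt the Fourier construction of [1]. Let $\varphi(\nu)=\mathbb Ee^{i\nu g}=e^{2i\nu T}(1-i\nu T)^{-4}$, and define
$$Y_\pm=\sum_\nu\frac{-i\beta\nu\,\varphi(\pm\nu)}{1-\varphi(\pm\nu)}\,B_\nu.$$
On the real line, $1-\varphi$ vanishes only at $0$, where its zero is simple. Also $\varphi=O(|\nu T|^{-4})$ at infinity in the strip $|\operatorname{Im}\nu|\le1/(2T)$. So the multipliers extend analytically to a strip $|\operatorname{Im}\nu|\le c/T$, with cubic decay there.

Fourier inversion gives $Y_\pm=\int k_\pm(s)B(s)\,ds$ with real kernels satisfying $|k_\pm(s)|\le CT^{-2}e^{-c|s|/T}$. Hence $Y_\pm$ are extensive, as is $Q$. By construction,
$$Y_+=\mathcal U^\dagger(Y_++Q),\qquad Y_-=\mathcal U(Y_-+Q).\tag{17}$$
Subtract a multiple of the identity from $Y_-$ so that $\operatorname{Tr}\rho_\beta Y_-=0$.

**Step 2: mixing.** Consider the regularized iteration $\rho_{k+1}=\mathcal N(\mathrm{id}+\Delta)\eta_k$, where $\eta_k=\mathcal U\rho_k$. Write $D_k=D(\rho_k)$, and evaluate $\Theta$ and $\mathcal P$ at $\rho_{k+1}$. Data processing and convexity give
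$$D_{k+1}-D_k\le D_{k+1}-D(\eta_k)\le\operatorname{Tr}[(\rho_{k+1}-\eta_k)\Theta].$$
Moreover,
$$\rho_{k+1}-\eta_k=(\Delta-\Delta^2)\rho_{k+1}+\Delta^3\eta_k+\mathrm{negl}.$$
The term $\Delta^3\eta_k$ is an average of local perturbations of norm $O(r_*\alpha^6)$, so it contributes $\widetilde O(hn\alpha^4)$.

Next, $\Delta^2=r_*^2[(\Psi^2-\mathrm{id})-2(\Psi-\mathrm{id})]$. For $C_*$ large, (12) and (13) give
$$\mathcal P(\Delta-\Delta^2)\ge\frac{r_*}2\mathcal P(\Psi-\mathrm{id})\ge\frac{h\lambda}{8\ell}D_{k+1}-\widetilde O(hn\alpha^4).$$
By Lemma E.2,
$$\mathcal J\big((\Delta-\Delta^2)\rho_\beta\big)=hQ+h\alpha^2O_3,\qquad\operatorname{Tr}\rho_\beta O_3=0.$$
Here $O_3$ is an extensive observable plus $r_*|\mathcal A|^{-1}\sum_{a,b}O_{ab}$, where each $O_{ab}$ is bounded and local near $\{a,b\}$. A region $Y$ meets the approximate supports of only $\widetilde O(n|Y|)$ of these pairs, so $O_3$ is Lipschitz. Equations (4) and (14), followed by Young's inequality, give
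$$D_{k+1}-D_k\le-\frac{h\lambda}{16\ell}D_{k+1}+h\operatorname{Tr}\rho_{k+1}Q+\widetilde O(hn\alpha^4/\lambda^2).$$

By (17) and (1), $\operatorname{Tr}\rho_{k+1}(Y_++Q)=\operatorname{Tr}\rho_kY_++\widetilde O(\alpha^2)$. Therefore $\mathcal F_k=D_k+h\operatorname{Tr}\rho_kY_+$, which equals $D_k+\widetilde O(\alpha^2)$, satisfies
$$\Big(1+\frac{h\lambda}{16\ell}\Big)\mathcal F_{k+1}\le\mathcal F_k+h\,\widetilde O(n\alpha^4/\lambda^2+\alpha^2).$$
It follows that
$$D_k\lesssim ne^{-ch\lambda k/\ell}+n\alpha^4/\lambda^3+\alpha^2/\lambda.$$
Under the hypothesis on $\alpha$, we get $D_{k_0}\le1/32$ for some $k_0\lesssim1/(h\lambda)\lesssim n/(\lambda\alpha^2)$.

This $k_0$ is polynomially bounded in $n/\alpha$, so $\|\mathcal S^{k_0}\rho_0-\rho_{k_0}\|_1$ is negligible. Thus $\mathcal S^{k_0}$ maps every state to within $1/2$ of $\rho_\beta$ in trace norm. By the Jordan decomposition, it contracts traceless Hermitian operators by a factor $1/2$.

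**Step 3: bias.** Put $X=h\,\mathcal J^{-1}(Y_-+Q)$ and $\rho^*=\rho_\beta+X$. Then $X$ is traceless, and $\|X\|_1\lesssim h\sqrt{n/\lambda}$ by Lemma B.4. Since $\mathcal J$ commutes with $\mathcal U$, equations (6) and (17) give $X-\mathcal UX=-ih[B,\rho_\beta]$. Hence
$$\mathcal S\rho^*-\rho^*=\big(\Delta\rho_\beta+ih[B,\rho_\beta]\big)+\Delta\mathcal UX+\mathrm{negl}.$$
By Lemma E.2(iii), $\mathcal J$ maps the first bracket to $h\alpha^2$ times an extensive observable. Lemma B.4 and $\|\Delta\|\le C\alpha^2$ now give
$$\|\mathcal S\rho^*-\rho^*\|_1\lesssim h\alpha^2\sqrt{n/\lambda}.$$
Telescoping and Step 2 yield
$$\|\mathcal S^k\rho_0-\rho^*\|_1\le2^{-\lfloor k/k_0\rfloor}\|\rho_0-\rho^*\|_1+2k_0\|\mathcal S\rho^*-\rho^*\|_1\lesssim2^{-k/k_0}+\frac{\sqrt n\,\alpha^2}{\lambda^{3/2}}.$$
Adding $\|X\|_1$ proves the proposition. ∎

### D.2 Proof of Theorem 3.1

Let $L_\varepsilon=\log(2n/(\lambda\varepsilon))$ and choose
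$$\alpha^2=\frac{\varepsilon\lambda^{3/2}}{C_1L_\varepsilon^{C_1}\sqrt n}.$$
Then $\ell=O(C_1^2L_\varepsilon^2)$. For $C_1$ large, the bias terms in both propositions are at most $\varepsilon/4$, and the hypothesis of Proposition 3.3 holds. Let $C_2$ be a further large constant.

If $m<C_2L_\varepsilon$, use Setup 2.4 with $\widetilde O(k_0)$ slots. The mean gap is $6T$, so the expected time is $\widetilde O(n^{3/2}/(\lambda^{5/2}\varepsilon))$. This has the claimed form because $m$ is logarithmic.

Otherwise, use Setup 2.3 with $r=r_*m/n$. Proposition 3.2 gives error at most $\varepsilon/2$ in time
$$t+t_0=\widetilde O\Big(\frac1{r\alpha^2\lambda}\Big)=\widetilde O\Big(\frac{n^{3/2}}{\lambda^{5/2}m\varepsilon}\Big).$$
Serve the pulses from a pool of $m$ qubits, skipping any pulse that finds the pool empty.

Conditioned on a scheduled pulse, the number of other scheduled pulses active at its start is Poisson. Its mean is at most $2Tr|\mathcal A|\le m/e^2$, by the choice of $r_*$. It therefore reaches $m$ with probability at most $e^{-m}$. The probability that any pulse is skipped is at most $r|\mathcal A|t\,e^{-m}\le\varepsilon/4$, for $C_2$ large. Skipping thus changes the averaged output by at most $\varepsilon/2$ in trace norm. ∎

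The same overflow bound, applied to each block or to each site, justifies the bath layouts in Section 3.1.

## Appendix E. Technical lemmas

**Lemma E.1.** *For $0\le v\le1/2$,*
$$V_{a,\omega}(-i\beta v)=e^{\beta v(\omega+2v\omega_0)}\,V_{a,\omega+4v\omega_0},\qquad\sqrt{\gamma(\omega)}\,e^{\beta v(\omega+2v\omega_0)}\le C.$$
*Moreover, $\|V_{a,\omega}\|\le Ce^{-c|\omega|}$, and the pulse frequency satisfies $\mathbb E_\omega e^{\beta\omega}\le1$.*

*Proof.* The identity follows by shifting the contour in the Gaussian integral. By (2), $\gamma(\omega)e^{\beta\omega}\le1$, which bounds the prefactor. The frequency window is invariant under $\omega\mapsto-\omega-2\omega_0$, so (2) also gives $\mathbb E_\omega e^{\beta\omega}=e^{-\beta\omega_0}$.

For bounded finite-range interactions, the commutator series gives $\|A_a(z)\|\le C$ on a strip $|\operatorname{Im}z|\le c$ [23]. Shifting the contour to the appropriate edge of this strip proves the decay in $\omega$. ∎

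**Lemma E.2.** *Let $x=(a,u)$ and $y=(b,u')$, with $|u|,|u'|\le T\ell+2T$.*

*(i) The channels $\Psi_x$ and $\Psi_{xy}$ are negligibly close to channels supported within distance $\widetilde O(1)$ of $a$ and of $\{a,b\}$, respectively. At fixed $\omega$, the Kraus operators $K_0,K_1$ of $\Psi_x$ are local, and $\|K_j^\sharp\|\le Ce^{j\beta\omega/2}$. Moreover,*
$$K_1=-i\alpha V_{a,\omega}(u)+\alpha^3K',$$
*where $K'$ is local, $\|K'\|\le C$ and $\|K'^\sharp\|\le Ce^{\beta\omega/2}$.*

*(ii) We have $\Psi_x=\mathrm{id}+\alpha^2\mathcal L_x+O(\alpha^4)$, where $\mathcal L_x$ is a Lindbladian with local coefficients. There is a local Hermitian $B_x$ with $\|B_x\|\lesssim1$ such that $\mathcal L_x\rho_\beta=-i[B_x,\rho_\beta]$.*

*(iii) Let $\mathcal R$ be one of*
$$\Psi_x-\mathrm{id}-\alpha^2\mathcal L_x,\qquad\Psi_{xy}-\Psi_x\Psi_y,\qquad(\Psi_x-\mathrm{id})(\Psi_y-\mathrm{id}).$$
*Then $\mathcal J(\mathcal R\rho_\beta)$ has norm $O(\alpha^4)$ and is local near the sites of the pulses involved.*

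*Proof.* (i) For one or two untruncated pulses with propagator $U$, the Kraus operators are $K_{\mathbf j}=\langle\mathbf j|U|0\rangle$, where $\mathbf j$ lists the final bath bits. In each Dyson term, $\sharp$ replaces every $A(s_i)$ by $A(s_i-i\beta/2)$.

Hold the time differences fixed and shift their common time variable by $i\beta/2$. The integrand is entire in that variable with Gaussian decay, and the ordering constraints involve only the differences. Each raising of a bath qubit gains a factor $e^{\beta\omega/2}$, and each lowering gains its inverse. Therefore
$$K_{\mathbf j}^\sharp=e^{\beta\,\mathbf j\cdot\boldsymbol\omega/2}\,\langle\mathbf j|\widetilde U|0\rangle,\tag{18}$$
where $\widetilde U$ is the Dyson series with envelope $f(\cdot+i\beta/2)$.

Since $|f(s+i\beta/2)|\le Cf(s)$, the order-$k$ terms of $U$ and $\widetilde U$ have norm at most $(C\alpha)^k/k!$, uniformly in the frequencies. Only odd orders enter $K_1$. This proves the norm bounds.

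Now cut off the envelopes at distance $T$ from their centers, and replace each $A(s)$ by its Hermitian Lieb–Robinson approximation. Both series change negligibly, as does each fixed-order coefficient. This proves the locality statements.

(ii) Unitarity gives $K_0=I-\alpha^2(\frac12V^\dagger V+iS)+O(\alpha^4)$, where $V=V_{a,\omega}(u)$ and $S$ is Hermitian, bounded and local. Thus $\mathcal L_x=\mathbb E_\omega(-i[S,\cdot\,]+\mathcal D_V)$.

Put $M=\mathbb E_\omega V^\dagger V$. Lemma E.1, the relation $V_{a,\omega}^\dagger=V_{a,-\omega}$ and (2) give $\mathbb E_\omega V^\sharp V^{\sharp\dagger}=M$. Comparing Bohr components, as in [4],
$$\mathbb E_\omega\mathcal D_V(\rho_\beta)=\rho_\beta^{1/2}M\rho_\beta^{1/2}-\tfrac12\{M,\rho_\beta\}=i[G_x,\rho_\beta],$$
where
$$G_x=\frac i2\sum_\nu\tanh\Big(\frac{\beta\nu}4\Big)M_\nu=\int_0^\infty\frac{dt}{\beta\sinh(2\pi t/\beta)}\int_{-t}^t i[H,M](s)\,ds.$$
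The operator $[H,M]$ is local with norm $\widetilde O(1)$, and the kernel decays exponentially. So $G_x$ is local with norm $\widetilde O(1)$. Take $B_x=\mathbb E_\omega S-G_x$.

(iii) For each channel $\Psi'$ among $\Psi_x,\Psi_y,\Psi_{xy},\Psi_x\Psi_y$, with Kraus operators $K_{\mathbf j}$,
$$\rho_\beta^{-1/2}\Psi'(\rho_\beta)\rho_\beta^{-1/2}=\mathbb E_\omega\sum_{\mathbf j}K_{\mathbf j}^\sharp K_{\mathbf j}^{\sharp\dagger}.$$
Give the pulses separate couplings $\alpha_x,\alpha_y$. By (18) and $\mathbb E_\omega e^{\beta\omega}\le1$, this operator is local. It is also a power series in $\alpha_x^2,\alpha_y^2$ whose coefficient norms sum to at most $C$.

The first choice of $\mathcal R$ removes orders zero and two. The other two choices vanish when either coupling is zero. In each case $\rho_\beta^{-1/2}\mathcal R(\rho_\beta)\rho_\beta^{-1/2}$ is therefore local with norm $O(\alpha^4)$. Finally, the second integral in (8) gives
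$$\mathcal J(X)=\frac\pi2\int\frac{(\rho_\beta^{-1/2}X\rho_\beta^{-1/2})(\beta t)}{\cosh^2\pi t}\,dt.$$
This average has an exponentially decaying probability density, so it preserves both the norm bound and locality. ∎
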